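# Recurrence sets of Markov and stationary random walks without a local limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hervé and Pène determined the recurrence set of planar Markov random walks from a central limit theorem, a spectral gap and further hypotheses on the Fourier operators. We show that a logarithmic rate of strong mixing can replace the operator hypotheses, and that their series condition is necessary as well as sufficient. The result holds for stationary increments in any dimension. No limit law is needed: if $B_n^{-1}S_n$ is tight with non-degenerate limit points, the walk is recurrent exactly when $\sum_n|\det B_n|^{-1}=\infty$. We also describe the recurrence set of every recurrent walk with strongly mixing increments, with no assumption on moments or on the mixing rate.

## 1. Introduction

Let $(\xi_k)_{k\in\mathbb Z}$ be a stationary sequence in $\mathbb R^d$, realized canonically with shift $T$. Put $\mathcal F_0=\sigma(\xi_k:k\le0)$, $\xi^+=(\xi_1,\xi_2,\dots)$, $S_0=0$ and $S_n-S_{n-1}=\xi_n$ for $n\in\mathbb Z$. Let $\Lambda$ be the random set of limit points of $S_n$ as $n\to+\infty$. The *recurrence set* is
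$$\mathcal R=\{s\in\mathbb R^d:\ \mathbb P(s\in\Lambda)=1\}.$$
The walk is *recurrent* if $0\in\mathcal R$, and *transient* if $|S_n|\to\infty$ a.s.

A *Markov random walk* (MRW) is a Markov chain $(X_n,S_n)$ in which the law of $(X_{n+1},\xi_{n+1})$ given the past depends only on $X_n$. We write $Q$ for the kernel of $(X_n)$ and assume that it has an invariant probability $\pi$. The increments are then stationary under $\mathbb P_\pi$.

### 1.1 Known results

Hervé and Pène [HP, Theorem III] consider a planar MRW with integrable centred increments in a closed subgroup $\mathbb S$. They assume:

- **(A1)** $Q^n\to\pi$ in operator norm on a Banach space $\mathcal B$ that maps continuously into $L^1(\pi)$ and contains the bounded measurable functions.
- **(A2)–(A4)** Continuity, quasi-compactness, Doeblin–Fortet and peripheral-spectrum conditions for the Fourier operators $Q(t)$.
- **(A5)** $S_n/A_n$ converges to a centred non-degenerate Gaussian law, for a normalization $A_n\to\infty$ with $\sum A_n^{-2}=\infty$.
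- **(A6)** There is no proper closed subgroup $\mathbb S_0\subset\mathbb S$, bounded measurable $\chi$ and real numbers $\beta_t$ such that $\langle t,S_n+\chi(X_n)-\chi(X_0)\rangle\in n\beta_t+2\pi\mathbb Z$ a.s. for all $n$ and all $t$ in the dual subgroup $\mathbb S_0^*$.

They conclude that $\mathcal R=\mathbb S$ under $\mathbb P_\pi$, and under every initial law if $(X_n)$ is Harris recurrent. Their Theorem IV is a variant for other Banach spaces. The proofs go through a local limit theorem, as do those of Guivarc'h [G] and Szász–Varjú [SV].

The strongest related results that I know of are the following.

- Conze [C] and Schmidt [S2] proved that an ergodic planar walk satisfying the central limit theorem with $A_n=\sqrt n$ is recurrent. This does not cover $A_n=\sqrt{n\log n}$, and it does not identify $\mathcal R$.
- Alsmeyer [A] described $\mathcal R$ for one-dimensional MRWs with an ergodic driving chain.
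- Cénac, de Loynes, Offret and Rousselle [CLOR] treat MRWs in $\mathbb R^d$ with a countable positive recurrent driving chain. They adapt Alsmeyer's results, and they prove a Chung–Fuchs type criterion under a spectral gap, continuity of $Q(t)$ and a sector condition.

### 1.2 New results

We use a dependence coefficient in the spirit of Dedecker and Doukhan [DD]. For $x=(x_k)_{k\ge1}$ put $\|x\|_*=\sum_k k|x_k|\in[0,\infty]$. Let $\mathcal L_r$ be the set of complex Borel functions $F$ with $|F|\le1$ and $|F(x)-F(x')|\le\|x-x'\|_*/r$. Define the non-increasing function
$$\theta(r)=\sup_{F\in\mathcal L_r}\big\|\mathbb E[F(\xi^+)\mid\mathcal F_0]-\mathbb EF(\xi^+)\big\|_1 .$$

Let $\alpha(m)$ and $\beta(m)$ be the strong mixing and absolute regularity coefficients between $\mathcal F_0$ and $\sigma(\xi_k:k\ge m)$. By Lemma 4 below, $\alpha(m)\to0$ implies $\theta(r)\to0$. If $\xi_1$ has a moment of some positive order, then $\alpha(m)=O((\log m)^{-p})$ implies $\theta(r)=O((\log r)^{-p})$. The coefficient $\theta$ also decays for contracting chains, which need not be strongly mixing.

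The central limit theorem is replaced by the following condition.

**(C)** There are invertible matrices $B_n$ with $\|B_n^{-1}\|\to0$ such that $(B_n^{-1}S_n)$ is tight and none of its limit laws is carried by an affine hyperplane.

If (C) holds and $\theta(r)\to0$, then by Lemma 6 there is $D>0$ such that
$$|\det B_{mn}|\le Cm^D|\det B_n|\qquad(m,n\ge1).\tag{1}$$

**Theorem 1.** *Assume (C) and one of the following:*

- **(M1)** *$\theta(r)=O((\log r)^{-p})$ for some $p>1+D$, where $D>0$ satisfies (1);*
- **(M2)** *$\sum_m\beta(m)/m<\infty$, and $\mathbb E|\xi_1|^\delta<\infty$ for some $\delta>0$.*

*Then the walk is recurrent if $\sum_n|\det B_n|^{-1}=\infty$, and transient otherwise.*

Any polynomial decay of $\theta$ is therefore enough, whatever the normalization.

**Theorem 2.** *Assume only that $\theta(r)\to0$ and that the walk is recurrent.*

*(a) There is a deterministic closed set $\Lambda_0$ such that $\Lambda$ is a.s. a translate of $\Lambda_0$, and $\mathcal R=\{s:s+\Lambda_0\subset\Lambda_0\}$. With $H=\mathcal R\cap(-\mathcal R)$, there is a random variable $\chi$ in $\mathbb R^d/H$ such that*
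$$\xi_1=\chi-\chi\circ T\pmod H\quad\text{a.s.}\tag{2}$$

*(b) Suppose that $(\langle t,S_n\rangle)_n$ is not tight for any $t\ne0$. This holds under (C). Then $\mathcal R=H$, and $\mathbb R^d/\mathcal R$ is compact.*

*(c) Let $\xi_1$ take values in a closed subgroup $\mathbb S$. Then $\mathcal R\ne\mathbb S$ if and only if (2) holds for some closed subgroup $H\subset\mathbb S$ and some $\chi$ with values in a proper closed subset of $\mathbb S/H$.*

For an MRW put $\alpha_Q(n)=\sup_{|f|\le1}\|Q^nf-\pi(f)\|_{L^1(\pi)}$. Call the MRW *contracting* if the following hold:

- $X_n=F_n(X_{n-1})$, where the $F_n$ are i.i.d. Lipschitz maps of a separable metric space $(\mathbb X,\varrho)$, independent of $X_0$.
- $\mathbb E\,\mathrm{Lip}(F_1)^\delta<1$ and $\mathbb E\varrho(F_1x_0,x_0)^\delta<\infty$ for some $\delta\in(0,1]$ and $x_0\in\mathbb X$.
- $\xi_n=f(X_n)$, where $|f(x)-f(y)|\le C\varrho(x,y)^a(1+\varrho(x,x_0)+\varrho(y,x_0))^b$ for some $a>0$, $b\ge1$.

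**Corollary 3.** *Consider a planar MRW with $S_n\in\mathbb S$ a.s. from every starting point. Suppose that under $\mathbb P_\pi$, $S_n/A_n$ converges to a centred non-degenerate Gaussian law, with $A_n\to\infty$. Suppose also that the MRW is contracting, or that*
$$\alpha_Q(n)=O((\log n)^{-p})\ \text{ for some }p>2,\qquad \mathbb E_\pi|S_1|^\delta<\infty\ \text{ for some }\delta>0.$$

*(a) If $\sum A_n^{-2}<\infty$, the walk is transient under $\mathbb P_\pi$.*

*(b) If $\sum A_n^{-2}=\infty$, then $\mathcal R$ is a closed cocompact subgroup of $\mathbb R^2$, and there is a bounded measurable $\tilde\chi$ with $S_1+\tilde\chi(X_1)-\tilde\chi(X_0)\in\mathcal R$, $\mathbb P_\pi$-a.s. In particular, $\mathcal R=\mathbb S$ as soon as the case $\beta_t\equiv0$ of (A6) holds.*

*(c) If the MRW is contracting or $(X_n)$ is Harris recurrent, then transience and the equality $\mathcal R=\mathbb S$ pass from $\pi$ to every initial law.*

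Hypothesis (A1) forces $\alpha_Q$ to decay exponentially (see §6). So Corollary 3 contains the recurrence statement of [HP, Theorem III] and improves it in four ways:

1. (A2)–(A4) are removed.
2. The spectral gap is replaced by a logarithmic mixing rate.
3. (A6), which excludes even simple random walk, is weakened so as to allow periodicity.
4. The series condition is shown to be necessary.

The corollary also covers all four applications in [HP], given the central limit theorems used there. Indeed, $\rho$-mixing and $V$-geometrically ergodic chains have exponentially small $\alpha_Q$, and their Lipschitz and affine models are contracting.

I do not claim that the abstract hypotheses of [HP, Theorem IV] imply ours, nor that the logarithmic exponents are optimal. Section 7 shows that ergodicity alone is not enough, and that the local limit theorem can fail under our hypotheses.

**Method.** For Theorem 1 we study the probability that a point lies near the range of the walk. This function is bounded by 1, and at each large scale it solves a Poisson equation up to a summable error. The source term comes from the classical last-visit decomposition of the range (Dvoretzky–Erdős, Kesten–Spitzer–Whitman). Theorem 2 adapts the principle that amenable actions are not strongly ergodic (see [S1]), using random hyperplane rounding as in Goemans–Williamson.

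## 2. Preliminaries

Let $\sigma$ be the shift on one-sided sequences. If $Z$ is a bounded function of $\xi_1,\dots,\xi_n$ and $F\in\mathcal L_r$, stationarity gives
$$\big|\mathbb E[ZF(\sigma^n\xi^+)]-\mathbb EZ\,\mathbb EF(\xi^+)\big|\le\|Z\|_\infty\,\theta(r).\tag{3}$$

**Lemma 4.** *(a) If $\alpha(m)\to0$, then $\theta(r)\to0$. If $\mathbb E|\xi_1|^\delta<\infty$ with $0<\delta\le1$, then $\theta(r)\le8\alpha(\lceil r^{\delta/4}\rceil)+Cr^{-\delta/2}$ for $r\ge1$.*

*(b) If $\theta(r)\to0$, then $T$ is ergodic.*

*Proof.* (a) Replace $\xi_1,\dots,\xi_{m-1}$ by $0$ in $F(\xi^+)$, and apply the covariance inequality for strong mixing to the real and imaginary parts. This gives
$$\theta(r)\le8\alpha(m)+2\,\mathbb E\min\Big(2,\ r^{-1}\sum_{k<m}k|\xi_k|\Big).$$
The first claim follows by letting $r\to\infty$ and then $m\to\infty$. Under the moment assumption the last term is at most $Cm^2r^{-\delta}$. Take $m=\lceil r^{\delta/4}\rceil$.

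(b) Let $f$ be a real Lipschitz function of finitely many coordinates with $|f|\le1$, and put $F(x)=\limsup_n n^{-1}\sum_{j<n}f(\sigma^jx)$. Then $F(x)=F(x')$ whenever $\|x-x'\|_*<\infty$, so $F\in\mathcal L_r$ for every $r$. Forward and backward ergodic averages have the same limit, so $F(\xi^+)$ is a.s. $\mathcal F_0$-measurable. Hence it is a.s. constant. The functions $f(\xi^+)$ and their time shifts span a dense subspace of $L^1$, which proves ergodicity. ∎

We use the following standard fact [S3, Proposition 6]. For ergodic $T$, the walk is recurrent if and only if the skew product $\tilde T(\omega,z)=(T\omega,z+\xi_1(\omega))$ is conservative for $\mathbb P\otimes\mathrm{Leb}$. Otherwise there is a wandering set $W$ whose iterates cover the space up to a null set.

**Lemma 5.** *Let $T$ be ergodic. If the walk is recurrent, then $\liminf_{n\to-\infty}|S_n|=0$ a.s. If it is not recurrent, it is transient.*

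*Proof.* The inverse of a conservative automorphism is conservative, which gives the first claim. For the second, let $A$ be the product of the probability space with a ball. Then $\int_W\sum_{n\in\mathbb Z}1_A\circ\tilde T^n$ equals the measure of $A$, which is finite. The sum is invariant, so it is finite almost everywhere. Thus $|S_n|\to\infty$ a.s. ∎

## 3. Proof of Theorem 2

Let $\mathcal C$ be the space of closed subsets of $\mathbb R^d$ with the Fell topology. It is compact and metrizable, and translations act on it continuously. Let $L(x)\in\mathcal C$ be the set of limit points of $s_n=x_1+\dots+x_n$. The map $L$ is Borel, because $\operatorname{dist}(z,L(x))=\liminf_n|s_n-z|$. If $\|x-x'\|_*<\infty$, then
$$L(x')=L(x)+\sum_k(x'_k-x_k).\tag{4}$$

**Step 1: the past determines $\Lambda$.** We have $\Lambda=L(\xi^+)=S_n+\Lambda\circ T^n$ for $n\in\mathbb Z$. Since $0\in\Lambda$ a.s., it follows that $\Lambda$ is a.s. the closure of $\{S_n:n\in\mathbb Z\}$. By Lemma 5, the same argument applies to the set of limit points as $n\to-\infty$. The two limit sets therefore coincide, and $\Lambda$ is a.s. $\mathcal F_0$-measurable.

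Let $\Lambda'$ be an independent copy of $\Lambda$. If $f:\mathcal C\to[-1,1]$ is Borel and $|f(A+z)-f(A)|\le|z|/r$ for all $A$ and $z$, then $f\circ L\in\mathcal L_r$ by (4). Hence
$$\mathbb E|f(\Lambda)-f(\Lambda')|\le2\theta(r).\tag{5}$$

**Step 2: $\Lambda'$ is a.s. a translate of $\Lambda$.** Let $I_R=[-R,R]^d$, and note that $|I_R\triangle(I_R+z)|/|I_R|\le\sum_i|z_i|/R$. For $A\in\mathcal C$, let $m_A$ be the law of $A+z$ when $z$ is uniform in $I_R$. Given a finite Borel partition $\mathcal P$ of $\mathcal C$, define the unit vector
$$v(A)=\big(\sqrt{m_A(E)}\big)_{E\in\mathcal P}.$$
For $z\in I_r$,
$$|v(A+z)-v(A)|^2\le\sum_{E\in\mathcal P}|m_{A+z}(E)-m_A(E)|\le dr/R.$$

Let $\zeta$ be an independent standard Gaussian vector in $\mathbb R^{\mathcal P}$, and put $f_\zeta(A)=\operatorname{sign}\langle\zeta,v(A)\rangle$. Then $\mathbb E_\zeta|f_\zeta(A)-f_\zeta(A')|$ is $2/\pi$ times the angle between $v(A)$ and $v(A')$. It is at most $|v(A)-v(A')|$, and it equals $1$ when the vectors are orthogonal.

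The average $\bar f_\zeta(A)=|I_r|^{-1}\int_{I_r}f_\zeta(A+z)\,dz$ therefore satisfies
$$|\bar f_\zeta(A+z)-\bar f_\zeta(A)|\le\sqrt d\,|z|/r,\qquad \mathbb E_\zeta|\bar f_\zeta(A)-f_\zeta(A)|\le\sqrt{dr/R}.$$
Applying (5) to $\bar f_\zeta$ for each $\zeta$, we get
$$\mathbb P\big(v(\Lambda)\perp v(\Lambda')\big)\le\mathbb E|f_\zeta(\Lambda)-f_\zeta(\Lambda')|\le2\theta(r/\sqrt d)+2\sqrt{dr/R}.$$

If $A$ and $A'$ are not translates, then $m_A$ and $m_{A'}$ have disjoint compact supports. So $v(A)\perp v(A')$ once the mesh of $\mathcal P$ is small enough. Let the mesh tend to $0$ and use Fatou's lemma. Then let $R\to\infty$, and finally $r\to\infty$. This proves Step 2.

**Step 3: proof of (a).** By Fubini's theorem, almost every value $\Lambda_0$ of $\Lambda'$ has the property that $\Lambda$ is a.s. a translate of $\Lambda_0$. Fix one, and let $H$ be its stabilizer, a closed subgroup.

The map $z\mapsto\Lambda_0+z$ is a continuous injection of the $\sigma$-compact space $\mathbb R^d/H$, so its inverse is Borel. Thus $\Lambda=\Lambda_0+\chi$, where $\chi$ is a Borel function of $\Lambda$. The identity $\Lambda=\xi_1+\Lambda\circ T$ gives (2).

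If $s\in\mathcal R$, then a.s. $s\in\Lambda\circ T^n=\Lambda-S_n$ for all $n$. Hence $s+\Lambda\subset\Lambda$, that is, $s+\Lambda_0\subset\Lambda_0$. The converse holds because $0\in\Lambda$. This proves the formula for $\mathcal R$. It also shows that $H=\mathcal R\cap(-\mathcal R)$ and that $\mathcal R\subset\Lambda$ a.s.

**Step 4: proof of (b).** If some $t\neq0$ were orthogonal to $H$, then $\langle t,S_n\rangle=\langle t,\chi\rangle-\langle t,\chi\rangle\circ T^n$ would be tight. So $H$ spans $\mathbb R^d$, and $\mathbb R^d/H$ is compact. A closed subsemigroup of a compact group is a group. Applying this to $\mathcal R/H$ gives $\mathcal R=H$.

Now assume (C), and suppose that $\langle t,S_n\rangle$ is tight for some $t\neq0$. Since $|B_n^*t|\to\infty$, we get $\langle B_n^*t/|B_n^*t|,B_n^{-1}S_n\rangle\to0$ in probability. A subsequence then has a limit law on a hyperplane, contradicting (C).

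**Step 5: proof of (c).** We may choose $\Lambda_0\subset\mathbb S$, and then $H\subset\mathbb S$. Since $0\in\Lambda$, we have $-\chi\in\Lambda_0/H$. If $\mathcal R\ne\mathbb S$, then $\Lambda_0\neq\mathbb S$, so $\Lambda_0/H$ is a proper closed subset of $\mathbb S/H$.

Conversely, suppose (2) holds for some $H\subset\mathbb S$, with $\chi$ in a proper closed set $K\subset\mathbb S/H$. Then $S_n\in\chi-K$ modulo $H$ for all $n$. So $\Lambda\ne\mathbb S$ a.s., and hence $\mathcal R\ne\mathbb S$. ∎

## 4. The normalizing matrices

In this section we assume (C) and $\theta(r)\to0$. Let $\mu_n$ be the law of $B_n^{-1}S_n$, and let $\mathcal K$ be the compact set of limit points of $(\mu_n)$. Write $\varphi_\mu$ for the characteristic function of a law $\mu$, and put
$$\varphi_n(t)=\mathbb Ee^{i\langle t,S_n\rangle},\qquad|t|_n=|B_n^*t|.$$
Then $\varphi_n(t)=\varphi_{\mu_n}(B_n^*t)$ and $\|B_n^{-1}B_j\|=\sup_{t\neq0}|t|_j/|t|_n$. By (3),
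$$|\varphi_{n+m}(t)-\varphi_n(t)\varphi_m(t)|\le\theta(1/|t|)\qquad(n,m\ge0,\ t\ne0).\tag{6}$$

There is a punctured neighbourhood of $0$ on which $|\varphi_\mu|<1$ for all $\mu\in\mathcal K$. Otherwise we could find $\nu_i\to\nu$ in $\mathcal K$ and $t_i\to0$ with $t_i/|t_i|\to e$ and $|\varphi_{\nu_i}(t_i)|=1$. Then $|\varphi_{\nu_i}|=1$ on $\mathbb Zt_i$, so $|\varphi_\nu|=1$ on $\mathbb Re$. This would put $\nu$ on a hyperplane.

After multiplying all $B_n$ by a constant, we may therefore assume that
$$|\varphi_\mu(t)|<1\qquad(\mu\in\mathcal K,\ 0<|t|\le2).\tag{7}$$
By compactness, for every $\varepsilon\in(0,1]$,
$$\limsup_{n\to\infty}\ \sup_{\varepsilon\le|t|_n\le2}|\varphi_n(t)|<1.\tag{8}$$

**Lemma 6.** *(a) There are $C,a>0$ such that $\|B_n^{-1}B_j\|\le C(j/n)^a$ for $1\le j\le n$.*

*(b) $\|B_n^{-1}B_m\|\le C$ for $n\le m\le2n$. In particular, (1) holds for some $D>0$.*

*(c) For every $\varepsilon\in(0,1)$,*
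$$\liminf_{n\to\infty}\ \inf_{\varepsilon\le|t|_n\le1}\ \operatorname{Re}\frac{n^{-1}\sum_{j=0}^{n-1}\varphi_j(t)}{1-\varphi_n(t)}>0.$$

*Proof.* (a) If $|t|_j=1$, then $|t|\le\|B_j^{-1}\|$. So (6) and (8) give $\kappa<1$ and $j_0$ such that
$$|\varphi_n(t)|\le\kappa\qquad(n\ge j\ge j_0,\ |t|_j=1).\tag{9}$$
By tightness there is $c>0$ such that $|\varphi_n(t)|>\kappa$ whenever $|t|_n\le c$. Hence $\|B_n^{-1}B_j\|\le1/c$ for $n\ge j\ge j_0$. Since $\|B_n^{-1}\|$ is bounded, we obtain $\|B_n^{-1}B_j\|\le C_0$ for all $j\le n$.

We claim that there is an integer $q\ge2$ such that
$$\|B_n^{-1}B_j\|\le1/4\qquad(n\ge qj).\tag{10}$$
If not, there are $n_i/j_i\to\infty$ and $t_i$ with $|t_i|_{n_i}=c_1:=\min(c,1/C_0)$ and $c_1/4\le|t_i|_{j_i}\le1$. Then $t_i\to0$, which forces $j_i\to\infty$. By (8), $\kappa_1:=\limsup_i|\varphi_{j_i}(t_i)|<1$. For fixed $m$ and large $i$, (6) gives
$$\kappa<|\varphi_{n_i}(t_i)|\le|\varphi_{j_i}(t_i)|^m+m\theta(1/|t_i|).$$
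So $\kappa\le\kappa_1^m$ for all $m$, which is impossible since we may take $\kappa>0$. Iterating (10) and using the bound $C_0$ proves (a).

(b) By (a), the family $\{B_n^{-1}S_j:j\le n\}$ is tight. By stationarity, so is $\{B_n^{-1}S_m:m\le2n\}$. Thus there is $c'>0$ such that $|\varphi_m(t)|>\kappa$ when $m\le2n$ and $|t|_n\le c'$. Comparing with (9) gives $\|B_n^{-1}B_m\|\le1/c'$ for $j_0\le m\le 2n$. Only finitely many pairs remain.

(c) Let $n_i\to\infty$ and $\varepsilon\le|t_i|_{n_i}\le1$. Put $f_i(s)=\varphi_{\lfloor sn_i\rfloor}(t_i)$ for $s\in[0,1]$. For $1\le l\le n_i$, part (a) gives
$$|\varphi_{j+l}(t_i)-\varphi_j(t_i)|\le\mathbb E\min\big(2,\ C(l/n_i)^a|B_l^{-1}S_l|\big).$$
By tightness, this tends to $0$ uniformly as $l/n_i\to0$. By the Arzelà–Ascoli argument, a subsequence of $(f_i)$ converges uniformly to a continuous $f$ with $f(0)=1$.

By (6), $f(s+s')=f(s)f(s')$ for $s+s'\le1$. Hence $f(s)=e^{-s\omega}$ for some $\omega\in\mathbb C$, and $\operatorname{Re}\omega>0$ by (8). Along the subsequence, the quotient in (c) converges to $\int_0^1f\big/(1-f(1))=1/\omega$, whose real part is positive. The sequences $n_i$ and $t_i$ were arbitrary, so (c) follows. ∎

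## 5. Proof of Theorem 1

Both (M1) and (M2) imply $\theta(r)\to0$, so Sections 2–4 apply. With $q$ as in (10), we use the following notation at scale $k$:
$$n=q^k,\qquad B=B_n,\qquad b=|\det B|,\qquad a_k=n/b,\qquad r_k=1/\|B^{-1}\|.$$
By (10), $r_k\ge c\,4^k$. By Lemma 6, $|\det B_m|$ is comparable to $b$ for $n\le m\le qn$. Hence
$$\sum_m|\det B_m|^{-1}=\infty\iff\sum_ka_k=\infty.$$
We write $\hat f(t)=\int f(z)e^{-i\langle t,z\rangle}dz$ and $(f,g)=\int fg$. Constants, and the meaning of "large $k$", never depend on the parameter $\lambda$ introduced next.

### 5.1 The thickened range

Fix $\tau\in C_c^\infty(\mathbb R^d)$ with $0\le\tau\le1$. For a sequence $x$ with partial sums $s_j$, where $s_0=0$, put
$$M_N^x(z)=\max_{0\le j\le N}\tau(z-s_j),\qquad u_\lambda^x=(1-\lambda)\sum_{N\ge0}\lambda^NM_N^x\quad(0<\lambda<1),\qquad u_1^x=\sup_NM_N^x.$$
Let $h_\lambda=\mathbb Eu_\lambda^{\xi^+}$. Then $0\le h_\lambda\le1$. For $\lambda<1$ the function $h_\lambda$ is integrable, and $h_\lambda\to h_1$ pointwise as $\lambda\uparrow1$.

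Since $M^x_{N+n}=\max\big(M^x_{n-1},M_N^{\sigma^nx}(\cdot-s_n)\big)$, we have, for $0<\lambda\le1$,
$$u_\lambda^x=v^x+\lambda^nu_\lambda^{\sigma^nx}(\cdot-s_n),\qquad0\le v^x\le M_{n-1}^x.\tag{11}$$
In particular, $\int v^x\le Cn$.

Suppose that $\|x-x'\|_*<\infty$, and put $\Delta=\sum_i(x_i'-x_i)$. Both $|\Delta|$ and $\sum_{j\ge0}|s_j'-s_j-\Delta|$ are at most $\|x-x'\|_*$. Bounding a difference of suprema by the sum of the differences gives
$$\|u_\lambda^{x'}-u_\lambda^x(\cdot-\Delta)\|_1\le\|\nabla\tau\|_1\|x-x'\|_*.$$
Hence, for smooth bounded $g$ with $g$ and $\nabla g$ integrable,
$$|(u_\lambda^{x'},g)-(u_\lambda^x,g)|\le\big(\|\nabla\tau\|_1\|g\|_\infty+\|\nabla g\|_1\big)\|x-x'\|_*.\tag{12}$$

### 5.2 A Poisson equation at each scale

Choose a real even Schwartz function $\Phi$ with $0\le\hat\Phi\le1$, $\hat\Phi=1$ on $\{|t|\le1/2\}$ and $\hat\Phi=0$ on $\{|t|\ge1\}$. Put $\Phi_k=b^{-1}\Phi(B^{-1}\cdot)$, and define $\Psi_k$ by
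$$\Phi_k-\Phi_{k+1}=b^{-1}\Psi_k(B^{-1}\cdot).$$
Then $\|\Psi_k\|_1\le2\|\Phi\|_1$. By (10) and Lemma 6(b), $4|t|_n\le|t|_{qn}\le C|t|_n$. So, for some $\varepsilon\in(0,1)$ independent of $k$,
$$\hat\Psi_k\ge0,\qquad\hat\Psi_k=1\ \text{ on }\{\tfrac14\le|t|\le\tfrac12\},\qquad\operatorname{supp}\hat\Psi_k\subset\{\varepsilon\le|t|\le1\}.\tag{13}$$

Fix a real even Schwartz function $\eta$ such that $0\le\hat\eta\le1$, $\hat\eta=1$ on $\{\varepsilon\le|t|\le1\}$, and $\hat\eta$ is supported in $\{\varepsilon/2\le|t|\le2\}$. For a probability measure $\mu$ put $f_\mu=\int\eta(\cdot+y)\,\mu(dy)$, so that $\hat f_\mu=\hat\eta\varphi_\mu$. The map $y\mapsto\eta(\cdot+y)$ is bounded and continuous into $L^1$. Hence $\mu\mapsto f_\mu$ is continuous from the weak topology to $L^1$.

Work in the convolution algebra $L^1$ with a unit $\mathbf 1$ adjoined. By (7) and Wiener's lemma, $\mathbf 1-sf_\mu$ is invertible for every $(s,\mu)\in[0,1]\times\mathcal K$. These elements form a compact set, the invertible elements form an open set, and inversion is continuous. Therefore, for large $k$, the element $\mathbf 1-\lambda^nf_{\mu_n}$ has an inverse of norm at most $C$.

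Define the real functions
$$G=(\mathbf 1-\lambda^nf_{\mu_n})^{-1}*\Psi_k,\qquad g=b^{-1}G(B^{-1}\cdot).$$
On the support of $\hat\Psi_k$ we have $\hat G=\hat\Psi_k/(1-\lambda^n\varphi_{\mu_n})$, and $\hat G=0$ elsewhere. Consequently $G=G*\eta$, and
$$g-\lambda^n\,\mathbb Eg(\cdot+S_n)=\Phi_k-\Phi_{k+1}.\tag{14}$$
Since $\|G\|_1\le C$ and $G=G*\eta$, the norms $\|G\|_\infty$, $\|\nabla G\|_\infty$ and $\|\nabla G\|_1$ are also bounded. Thus
$$\|g\|_1\le C,\qquad\|g\|_\infty\le C/b\le C/r_k,\qquad\|\nabla g\|_1\le C/r_k.\tag{15}$$

### 5.3 Decoupling

**Lemma 7.** *There is a summable sequence $(e_k)$ such that, for large $k$ and all $\lambda\in(0,1]$,*
$$\big|(h_\lambda,\Phi_k-\Phi_{k+1})-\mathbb E(v^{\xi^+},g)\big|\le Ce_k.$$

*Proof.* Put $Y=B^{-1}S_n$ and $U(y,x)=(u_\lambda^x,g(\cdot+By))$. By (12) and (15), $U(y,\cdot)/C\in\mathcal L_{r_k}$, uniformly in $y$. Let $Y'$ be a copy of $Y$ that is independent of $\xi$. By (11) and (14), it suffices to bound
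$$\mathcal E=\mathbb EU(Y,\sigma^n\xi^+)-\mathbb EU(Y',\sigma^n\xi^+).$$

*Under (M2).* We may assume $\delta\le1$. In both terms, replace the first $m-1$ coordinates of $\sigma^n\xi^+$ by $0$. As in Lemma 4, this costs at most $Cm^2r_k^{-\delta}$. The remaining difference is at most $C\beta(m)$, by the definition of $\beta$. With $m=\lceil r_k^{\delta/4}\rceil$ we may take $e_k=\beta(m)+r_k^{-\delta/2}$. This is summable, because $r_k\ge c4^k$, $\beta$ is non-increasing, and $\sum\beta(m)/m<\infty$.

*Under (M1).* Take $e_k=k^{-p/(1+D)}$ and $m=\lceil1/e_k\rceil$. Since $\theta(r_k)=O(k^{-p})$, we have $m\theta(r_k)\to0$ and $m^D\theta(r_k)\le Ce_k$.

We first show that, for a constant $K$,
$$\mathbb P(|B_{mn}^{-1}S_n|>K)\le C/m.\tag{16}$$
By tightness and Lemma 6(a), there is $c>0$ such that $|t|_{mn}\le c$ implies both $|\varphi_{mn}(t)|\ge3/4$ and $|t|_n\le1$. The latter gives $|t|\le1/r_k$. For such $t$ and large $k$, (6) yields
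$$|\varphi_n(t)|^m\ge3/4-m\theta(r_k)\ge1/2,$$
and so $1-|\varphi_n(t)|^2\le2/m$.

Let $S_n'$ be an independent copy of $S_n$. The characteristic function of the uniform law on the ball of radius $c$ is real and stays away from $1$ outside the unit ball. So averaging the last inequality over $\{|t|_{mn}\le c\}$ gives
$$\mathbb P\big(|B_{mn}^{-1}(S_n-S_n')|>1\big)\le C/m.$$
By tightness and Lemma 6(a), $\mathbb P(|B_{mn}^{-1}S_n'|\le K-1)\ge1/2$ for a suitable $K$. Independence now gives (16).

Since $G=G*\eta$, we have $U(y',x)=\int\eta(y'-y)U(y,x)\,dy$. Therefore
$$\mathcal E=\int\operatorname{Cov}\big(\eta(Y-y),\,U(y,\sigma^n\xi^+)\big)\,dy.$$
The covariance is bounded in absolute value by $C\theta(r_k)$, by (3). It is also bounded by $C\,\mathbb E|\eta(Y-y)|$.

Put $J=B_{mn}^{-1}B$. Use the first bound on $\{|Jy|\le K+1\}$, which has volume at most $Cm^D$ by (1), and the second bound elsewhere. This gives
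$$|\mathcal E|\le Cm^D\theta(r_k)+C\,\mathbb P(|JY|>K)+C\int_{|Jz|>1}|\eta(z)|\,dz.$$
The middle term is $O(1/m)$ by (16). So is the last, because $\|J\|\le Cm^{-a}$ and $\eta$ is a Schwartz function. Hence $|\mathcal E|\le Ce_k$. ∎

### 5.4 If the walk is not recurrent, then $\sum a_k<\infty$

There is $\rho>0$ such that the event $\{|S_j|\ge\rho\text{ for all }j\ge1\}$ has positive probability. Otherwise, by stationarity, the walk would a.s. come back arbitrarily close to each of its positions, and iterating this would give recurrence.

Choose $\tau\not\equiv0$ supported in the open ball of radius $\rho/2$, and take $\lambda=1$. Put
$$w^x=u_1^x-u_1^{\sigma x}(\cdot-x_1),\qquad\gamma_j=\int w^{\sigma^j\xi^+}.$$
Then $0\le w^x\le\tau$, and $w^{\xi^+}=\tau$ on the event above. So $(\gamma_j)$ is a bounded stationary ergodic sequence with mean $\gamma>0$.

By telescoping, $v^x=\sum_{j<n}w^{\sigma^jx}(\cdot-s_j)$. Set $Z_j=G(B^{-1}S_j)$. Since $\nabla G$ is bounded,
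$$\mathbb E(v^{\xi^+},g)=a_k\Big(\frac1n\sum_{j<n}\mathbb E[\gamma_jZ_j]+O(1/r_k)\Big).\tag{17}$$

For fixed $i$, $\mathbb E|Z_{j+i}-Z_j|\le C\,\mathbb E\min(1,|S_i|/r_k)$, which tends to $0$ as $k\to\infty$, uniformly in $j$. Splitting $[0,n)$ into blocks of a fixed length $l$ therefore gives
$$\limsup_{k\to\infty}\Big|\frac1n\sum_{j<n}\mathbb E[(\gamma_j-\gamma)Z_j]\Big|\le C\,\mathbb E\Big|\frac1l\sum_{i<l}\gamma_i-\gamma\Big|.$$
The right side tends to $0$ as $l\to\infty$, by the ergodic theorem. So in (17) we may replace $\gamma_j$ by $\gamma$, at a cost $o(a_k)$.

Write $t'=(B^*)^{-1}t$. Fourier inversion gives
$$\frac1n\sum_{j<n}\mathbb EZ_j=\frac1{(2\pi)^d}\int\hat\Psi_k(t)\,\operatorname{Re}\frac{n^{-1}\sum_{j<n}\varphi_j(t')}{1-\varphi_n(t')}\,dt,$$
where we took real parts because the left side is real. By (13) and Lemma 6(c), this is bounded below by a positive constant for large $k$.

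Lemma 7 now gives $c\,a_k\le(h_1,\Phi_k-\Phi_{k+1})+Ce_k$ for $k\ge k_0$, with $c>0$. Summing, and using $0\le h_1\le1$, we obtain
$$c\sum_{k\ge k_0}a_k\le2\|\Phi\|_1+C\sum_ke_k<\infty.$$

### 5.5 If $\sum a_k<\infty$, then the walk is transient

Suppose that the walk is recurrent. By Theorem 2(b), $\Lambda$ a.s. contains a fixed cocompact subgroup. Choose $\tau$ equal to $1$ on a sufficiently large ball. Then $h_1\equiv1$.

By (11) and (15), $|(v^{\xi^+},g)|\le Ca_k$. For $\lambda<1$ the function $h_\lambda$ is integrable, so $(h_\lambda,\Phi_k)\to0$ as $k\to\infty$. Summing Lemma 7 gives, for large $k$,
$$|(h_\lambda,\Phi_k)|\le C\sum_{j\ge k}(a_j+e_j),$$
uniformly in $\lambda<1$. As $\lambda\uparrow1$, the left side tends to $\int\Phi_k=1$. The right side tends to $0$ as $k\to\infty$, a contradiction. So the walk is not recurrent, and by Lemma 5 it is transient. This proves Theorem 1. ∎

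## 6. Markov random walks

### Proof of Corollary 3

*Decay of $\theta$.* Conditioning on a finite past, the Markov property and martingale convergence give
$$\alpha(m+1)\le\alpha_Q(m),\qquad\theta(r)\le\sup_{F\in\mathcal L_r}\int\big|\mathbb E_xF(\xi^+)-\mathbb E_\pi F(\xi^+)\big|\,\pi(dx).$$
Under the hypothesis on $\alpha_Q$, Lemma 4 yields $\theta(r)=O((\log r)^{-p})$.

In the contracting case, put $V=1+\varrho(\cdot,x_0)^\delta$ and $\kappa=\mathbb E\,\mathrm{Lip}(F_1)^\delta<1$. Then $QV\le\kappa V+C$, so $Q^kV\le CV$ and $\pi(V)<\infty$. Run two chains with the same maps, $X$ from $x$ and $X'$ from $\pi$. Then $\mathbb E\varrho(X_k,X_k')^\delta\le C\kappa^kV(x)$. With $\epsilon=\delta/(a+b)\le1$, Hölder's inequality gives
$$\mathbb E|\xi_k-\xi_k'|^\epsilon\le C\kappa^{ka/(a+b)}V(x),\qquad\text{so}\qquad\mathbb E\|\xi^+-\xi'^+\|_*^\epsilon\le CV(x).\tag{18}$$
Hence $\theta(r)=O(r^{-\epsilon})$.

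*The exponent $D$.* Condition (C) holds with $B_n=A_nI$. Let $\Gamma$ be the limiting covariance. By (6), $S_{2n}/A_n$ converges to $N(0,2\Gamma)$, so $A_{2n}/A_n\to\sqrt2$. Together with Lemma 6(a), this shows that (1) holds for every $D>1$. Since $p>2$, Theorems 1 and 2 apply. They give (a) and the group structure in (b).

*The function $\tilde\chi$.* Lift $\chi$ by a bounded Borel section of the compact group $\mathbb R^2/\mathcal R$. We obtain a bounded Borel function $\psi(x)$, depending only on $L(x)$, such that
$$\xi_1+\psi(\sigma\xi^+)-\psi(\xi^+)\in\mathcal R\quad\text{a.s.}$$
Put $\tilde\chi(x)=\mathbb E_x\psi(\xi^+)$. Then $\tilde\chi(X_n)$ is the conditional expectation of $\psi(\sigma^n\xi^+)$ given the MRW up to time $n$. Therefore
$$\|\psi(\xi^+)-\tilde\chi(X_0)\|_2=\|\psi(\sigma^n\xi^+)-\tilde\chi(X_n)\|_2\le\big\|\psi(\sigma^n\xi^+)-\mathbb E[\psi(\sigma^n\xi^+)\mid\xi_1,\dots,\xi_n]\big\|_2.$$
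By Step 1 of §3, $\psi(\xi^+)$ is a.s. $\mathcal F_0$-measurable. So the right side tends to $0$, by stationarity and martingale convergence. Thus $\psi(\xi^+)=\tilde\chi(X_0)$ a.s., which gives the relation in (b). If $\mathcal R\neq\mathbb S$, this relation violates (A6) with $\mathbb S_0=\mathcal R$ and $\beta_t\equiv0$.

*Other initial laws.* Let $E$ be the event $\{\Lambda=\emptyset\}$, which is transience, or the event $\{\Lambda=\mathbb S\}$. By separability, $\mathcal R=\mathbb S$ means that the latter has probability one. Suppose that $\mathbb P_\pi(E)=1$.

Since $S_n\in\mathbb S$, the event $E$ is a.s. invariant under shifting the increments. A Harris chain a.s. enters the $\pi$-full set $\{x:\mathbb P_x(E)=1\}$ from every starting point. The Markov property then gives $\mathbb P_x(E)=1$ for all $x$.

In the contracting case, (4) and (18) show that the limit sets of the two coupled walks differ by a translation in $\mathbb S$. Again $\mathbb P_x(E)=1$ for all $x$. ∎

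### Comparison with (A1)

Let $\mathcal N$ be the kernel of the continuous map $\mathcal B\to L^1(\pi)$. By the closed graph theorem, the inclusion $L^\infty(\pi)\to\mathcal B/\mathcal N$ is bounded. So every $f$ with $|f|\le1$ has a version of $\mathcal B$-norm at most $C$, and
$$\alpha_Q(n)\le C\|Q^n-\pi\|_{\mathcal B}.$$
The right side tends to $0$ by (A1), and it does so exponentially because $Q^n-\pi=(Q-\pi)^n$. The hypotheses of [HP, Theorem III] therefore imply those of Corollary 3.

## 7. Two examples

**Ergodicity is not enough.** Let $W$ be a two-sided planar fractional Brownian motion with Hurst index $3/4$. Let $Y_n$ be an independent integer random walk with i.i.d. centred steps such that $Y_n/(n/\log_2n)\to-1$ in probability. Feller's "unfavourable fair game" [F] is such a walk.

The walk $S_n=W(Y_n)$ has stationary increments, which are ergodic by Kakutani's random ergodic theorem. It satisfies the central limit theorem with $A_n=(n/\log_2n)^{3/4}$, and $\sum A_n^{-2}<\infty$. Yet it is recurrent, because $Y_n=0$ infinitely often.

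By the Borel–Cantelli lemma, $|W(j)|\to\infty$ as $|j|\to\infty$ in $\mathbb Z$. So $\Lambda\subset W(\mathbb Z)$, which gives $\mathcal R=\{0\}$. Thus Theorems 1 and 2 both fail for general ergodic increments.

**The local limit theorem can fail.** Let planar simple random walk wait between its steps for i.i.d. times $\nu$ with $\mathbb P(\nu>n)=(n+1)^{-3/2}$, and take the stationary version. The driving renewal chain is aperiodic and $\mathbb E\nu^{5/4}<\infty$, so it mixes at a polynomial rate. The central limit theorem holds with $A_n=\sqrt n$, and Corollary 3 applies.

However, the probability that the walk has not moved by time $n$ is of order $n^{-1/2}$. So $\mathbb P(S_n=0)$ is not $O(A_n^{-2})$, and the local limit theorem used in [HP] is false for this walk.
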